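# Infra-red dynamics of $N$ D1-branes at the conifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two-sphere partition function of the $(2,2)$ $U(N)\times U(N)$ gauge theory of $N$ D1-branes at the conifold, with $M$ units of electric flux. For coprime $M$ and $N$ we prove that it equals $N^{-2}$ times the partition function of a single D1-brane, with the Kähler parameter $q$ replaced by $q^N$. This holds for every $N$ and for arbitrary twisted masses. The non-abelian partition function therefore has exactly $N$ singular points, each with the throat singularity of a single brane. For general $M$ we prove that the leading term in the transverse volume is that of a symmetric product of $\gcd(M,N)$ such bound states. The case $M=0$ is the matrix string on the conifold.

## 1 Introduction

The gauge theory of D1-branes at a singularity is strongly coupled in the infra-red, where it should describe strings moving on the singular space. For one D1-brane at the conifold, David [1] used the method of [2] to find a throat made of a linear dilaton of background charge $Q=\sqrt2$ and a compact scalar. Gavrylenko, Ievlev, Marshakov, Monastyrskii and Yung [3] later obtained the radius and the Liouville interaction, and treated any number of flavours. Both works concern a $U(1)$ theory, and both fix $Q$ by matching central charges.

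For $N$ branes, [1] proposed a symmetric product on the basis of the classical vacua. The symmetry argument used for $N=1$ fails here, because the superpotential breaks the R-symmetry it needs [1,4]. In flat space, $N$ D1-branes with $M$ units of electric flux are expected to form $\gcd(M,N)$ bound states [5]. Koloğlu checked this with the elliptic genus for $N\le7$ [6]; see also [7]. The elliptic genus does not depend on the Kähler parameter, so it cannot locate a throat.

In this letter we use the sphere partition function [8,9], which depends on the Kähler parameter $q$ but not on the gauge couplings. Let $Z_1$ be the partition function of one D1-brane. For $\gcd(M,N)=1$, with the free centre of mass removed, we prove

$$
Z_{N,M}(q)=\frac1{N^2}\,Z_1(q^N). \tag{1}
$$

For general $M$, put $D=\gcd(M,N)$ and $m=N/D$. Let $Z^{(R)}_{N,M}$ be the partition function with the transverse plane cut off at a scale $R$, and let $V_R$ be the corresponding volume. We prove

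$$
\lim_{R\to\infty}\frac{Z^{(R)}_{N,M}(q)}{V_R^{\,D}}=\frac1{D!}\left(\frac{Z_1(q^m)}{m^2}\right)^{D}. \tag{2}
$$

To our knowledge (1) is new even for $N=2$.

The integrand is a product of two Baxter kernels of the Ruijsenaars system with reflected couplings. Such pairs of kernels were studied in [10], and the two-particle complex rational model in [11]. We need no spectral theory of these operators, only two algebraic identities. The closest gauge theory result we know of is the decomposition of three-dimensional flavourless circular quivers into a sum over partitions [12].

Section 2 defines the partition function. Section 3 proves (1) and discusses the throats. Section 4 proves (2), and section 5 gives our conclusions. The convergence estimates are in the appendix.

## 2 The gauge theory on the sphere

The theory is the two-dimensional reduction of the Klebanov–Witten model [13]. It has gauge group $U(N)\times U(N)$, bifundamentals $A_1,A_2$, anti-bifundamentals $B_1,B_2$, and superpotential ${\rm Tr}(A_1B_1A_2B_2-A_1B_2A_2B_1)$.

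We call $s=(s|\bar s)$ a *pair* if $n(s)=s-\bar s$ is an integer. The bar labels the second component, and complex conjugation is written $*$. A pair used as a number stands for its first component. Set

$$
\langle s\rangle=\tfrac12{\rm Re}(s+\bar s),\qquad e=(1|0),\qquad \bar e=(0|1),\qquad {\bf 1}=e+\bar e,
$$

$$
[z]^s=|z|^{s+\bar s}\exp(i\,n(s)\arg z),\qquad \gamma(s)=\frac{\Gamma(s)}{\Gamma(1-\bar s)} .
$$

The function $\gamma$ is regular for $\langle s\rangle>0$ and satisfies

$$
\begin{gathered}
\gamma(s+e)=s\,\gamma(s),\qquad \gamma(s+\bar e)=-\bar s\,\gamma(s),\\
\gamma(s)\gamma({\bf 1}-s)=(-1)^{n(s)},\qquad \gamma(\bar s|s)=(-1)^{n(s)}\gamma(s|\bar s).
\end{gathered}\tag{3}
$$

A Coulomb variable is a pair $w=(\frac n2+i\nu\,|-\frac n2+i\nu)$, where $n$ is the magnetic flux and $\nu$ is real. These pairs form a group $\mathbb S$ with measure $\int Dw=\sum_n\int d\nu/2\pi$. We regard $\mathbb S$ as a subset of $\mathbb C$ through the first component. Note that $\bar w=-w^*$.

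Let $u_i,v_j\in\mathbb S$ be the Coulomb variables of the two nodes. Localization [8,9] gives

$$
Z_{N,M}=\frac1{N!^2}\int\chi\;\Delta(u)\Delta(v)\Delta(\bar u)\Delta(\bar v)\,K_1(u,v)K_2(u,v), \tag{4}
$$

where $\Delta(u)=\prod_{i<j}(u_i-u_j)$ and

$$
K_r(u,v)=\prod_{i,j}K_r(u_i-v_j),\qquad K_r(w)=\gamma(a_r+w)\gamma(b_r-w),
$$

$$
\chi=[q]^{\sum u_i}\,[\omega/q]^{\sum v_j},\qquad \omega=\exp(2\pi iM/N).
$$

The pairs $a_r,b_r$ contain half the R-charge, the twisted mass and the flavour flux of $A_r,B_r$. We take positive R-charges. The superpotential imposes

$$
a_1+a_2+b_1+b_2={\bf 1}. \tag{5}
$$

The exponentiated Fayet–Iliopoulos and theta parameters are $q$ and $\omega/q$. They include the sign due to the W-bosons [14]. The decoupled overall $U(1)$ preserves supersymmetry when $\omega^N=1$. Then $\omega$ is the discrete theta angle of the diagonal $SU(N)/\mathbb Z_N$, which labels the sector with $M$ fundamental strings [5,6].

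The integrand is invariant under a common translation of all $2N$ variables. In section 3 we integrate modulo this translation, for instance by setting $v_N=0$. In particular

$$
Z_1(p)=\int Dw\,[p]^wK_1(w)K_2(w).
$$

The integrals are oscillatory. We define them by inserting a smooth compactly supported cutoff, equal to $1$ near the origin, and sending its scale to infinity. Throughout, $q$ lies outside the finite set

$$
{\cal E}=\{q:\ q^k\omega^l=1\ \text{for some integers } k,l \text{ with } 0<|k|\le N\}.
$$

For $\gcd(M,N)=1$ the appendix proves the following three properties. They hold without (5), with any translation-invariant polynomial inserted, and with $a_r,b_r$ allowed to depend on $(i,j)$.

**(P1)** The limit exists and is independent of the cutoff. It is smooth in $q$ and may be differentiated under the integral.

**(P2)** The contour of each variable may be displaced by its own real constant $(c|c)$, provided every argument $s$ of $\gamma$ has $\langle s\rangle>0$. The integral is independent of the displacement, and is holomorphic in the parameters wherever such a displacement exists. So defined, it is unchanged when an integration variable is shifted by any pair.

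**(P3)** Under $a_r\to a_r+i\tau$, $b_r\to b_r-i\tau$ the integral grows at most polynomially in $\tau\in\mathbb R$, locally uniformly in the parameters.

By (P2), $Z_{N,M}$ is defined whenever all four numbers $\langle a_r+b_{r'}\rangle$ are positive.

## 3 Infra-red dynamics of the bound state

In this section $\gcd(M,N)=1$, and we prove (1) on the whole of this domain, subject to (5). We first show that both sides obey the same differential equation. We then show that their ratio is a constant, and compute it.

### 3.1 Two kernel identities

Drop the index $r$ and put $h=1-a-b$. For $I\subset\{1,\dots,N\}$ let $1_I$ be its indicator vector and $e_I=e\,1_I$. Define

$$
\begin{aligned}
S_k&=\sum_{|I|=k}\Delta(u+h1_I)\Delta(v)\,K(u+e_I,v),\\
T_k&=\sum_{|J|=k}\Delta(u)\Delta(v-h1_J)\,K(u,v-e_J).
\end{aligned}
$$

Then

$$
S_k=T_k, \tag{6}
$$

$$
\sum_{k=0}^N(-1)^{(N+1)k}\Big(\sum_i(u_i-v_i)+Na+kh\Big)S_k=0. \tag{7}
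$$

Equation (6) is the rational case of the known kernel identity [15,16], and (7) is a kernel form of the Wronski relation [17]. Both have short proofs.

Let $C_t$ be the matrix with entries $1/(u_i-v_j+a+t)$, and let $B(\lambda)=C_0-\lambda C_h$. Expand $\det B(\lambda)$ by linearity in the rows. Each term is a Cauchy determinant in which the $u_i$ with $i\in I$ are shifted by $h$. By (3),

$$
K(w+e)=-\frac{w+a}{w+a+h}\,K(w).
$$

Cauchy's formula therefore gives

$$
\Delta(u)\Delta(v)K(u,v)\,\frac{\det B(\lambda)}{\det C_0}=\sum_k(-1)^{(N+1)k}\lambda^kS_k. \tag{8}
$$

Expanding in the columns gives the same formula with $T_k$. This proves (6).

Let $\hat u={\rm diag}(u_i+a)$ and $\hat v={\rm diag}(v_j)$. Every entry of $\hat uC_t-C_t\hat v+tC_t$ equals $1$, so

$$
\hat uB(1)-B(1)\hat v=hC_h .
$$

Multiplying by the adjugate of $B(1)$ and taking the trace gives

$$
\big({\rm Tr}\,\hat u-{\rm Tr}\,\hat v+h\,\partial_\lambda\big)\det B(\lambda)\big|_{\lambda=1}=0 .
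$$

With (8), this is (7).

The kernel is invariant under $(u,v,a,b)\to(-u,-v,b,a)$. Hence (6) and (7) also hold for

$$
\begin{aligned}
S'_k&=\sum_{|I|=k}\Delta(u-h1_I)\Delta(v)\,K(u-e_I,v),\\
T'_k&=\sum_{|J|=k}\Delta(u)\Delta(v+h1_J)\,K(u,v+e_J),
\end{aligned}
$$

with $\sum(u_i-v_i)+Na$ replaced by $-\sum(u_i-v_i)+Nb$.

### 3.2 The Picard–Fuchs equation

Define $U_k$ and $V_k$ by replacing $\Delta(u)\Delta(v)K_1$ in (4) by the sums $S_k$ and $T_k$ built from $K_1$. Define $U'_k$ and $V'_k$ by replacing $\Delta(u)\Delta(v)K_2$ by the sums $S'_k$ and $T'_k$ built from $K_2$. Each term is integrated on its own contour, as in (P2). Write $Z=Z_{N,M}=U_0=U_0'$.

For the moment we do not impose (5). All these terms have allowed contours in the convex domain

$$
\langle a_1+b_1\rangle,\ \langle a_2+b_2\rangle,\ \langle a_1+b_2\rangle>0,\qquad \langle a_2+b_1\rangle>\tfrac12 . \tag{9}
$$

Indeed, (9) says that the interval $(-\langle a_2\rangle,\langle b_2\rangle)$ meets both $(-\langle a_1\rangle,\langle b_1\rangle)$ and its translate by $-\frac12$. It then suffices to displace the variables of the node in which the shifts occur.

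When all $\langle a_r\rangle$ and $\langle b_r\rangle$ exceed $\frac12$, the undisplaced contour is allowed for every term. There we may integrate (6), (7) and their reflections. By holomorphy the resulting relations hold throughout (9). In particular $U_k=V_k$ and $U'_k=V'_k$.

Now impose (5), which gives $h_1+h_2=1$. Substitute $u\to u-e_I$ in the terms of $U_k$, and $v\to v+e_J$ in the terms of $V_k$. This moves the shifts from $K_1$ to $K_2$ and leaves $\Delta(\bar u)\Delta(\bar v)$ unchanged. We obtain

$$
U'_k=q^kU_k,\qquad V_k=(\omega/q)^kV'_k .
$$

The four relations combine to $U_k=\omega^kU_k$. Since $\omega$ is a primitive $N$-th root of unity,

$$
U_k=U'_k=0\qquad(0<k<N). \tag{10}
$$

Put $p=q^N$, $\vartheta=p\,\partial_p$ and $U=U_N$. An insertion of $\sum(u_i-v_i)$ acts as $q\partial_q=N\vartheta$. By (10), only $k=0$ and $k=N$ survive in (7) and its reflection. Using $U'_N=pU$, they give

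$$
(\vartheta+a_1)Z+(\vartheta+1-b_1)U=0,\qquad (\vartheta-b_2)Z+p\,(\vartheta+a_2)U=0 .
$$

The rank has dropped out. Eliminating $U$, or solving for it, we find

$$
\big[(\vartheta-b_1)(\vartheta-b_2)-p\,(\vartheta+a_1)(\vartheta+a_2)\big]Z=0, \tag{11}
$$

$$
p\,(1-a_2-b_1)\,U=\big[(\vartheta-b_2)-p\,(\vartheta+a_1)\big]Z. \tag{12}
$$

By its definition, $U$ is $Z$ with $(a_1,b_1)$ replaced by $(a_1+e,b_1-e)$. Equation (11) extends by holomorphy from (9) to the whole domain of $Z$, subject to (5).

Finally, exchange the two components of every pair and send $(q,\omega)\to(q^*,\omega^{-1})$. By (3) and (5) this leaves (4) invariant. So (11) and (12) also hold with $p^*$, $\bar\vartheta=p^*\partial_{p^*}$, the barred parameters, and the shift $\bar e$.

### 3.3 The dependence on the masses

For $|p|<1$, the standard residue evaluation [8,9], continued analytically in the masses, gives

$$
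Z_1=\sum_{r=1,2}c_r\,[p]^{b_r}f_r(p)\bar f_r(p^*),\qquad c_1=\gamma(a_1+b_1)\gamma(a_2+b_1)\gamma(b_2-b_1).
$$

Here $c_2$ is obtained by $b_1\leftrightarrow b_2$, and $f_r,\bar f_r$ are hypergeometric series with constant term $1$.

Let $W_1$ be the $2\times2$ matrix with entries $\vartheta^\alpha\bar\vartheta^\beta Z_1$, where $\alpha,\beta\in\{0,1\}$. By (11) and (5), the $\vartheta$-Wronskian of the solutions $p^{b_r}f_r$ is $(b_2-b_1)p^{b_1+b_2}/(1-p)$. By (3) and (5), $c_1c_2(b_2-b_1)(\bar b_2-\bar b_1)=-1$. Hence

$$
\det W_1=-\frac{[p]^{b_1+b_2}}{|1-p|^2}. \tag{13}
$$

This extends to all $p\neq0,1$ and all masses by analyticity.

Define $W_N$ from $Z_{N,M}$ in the same way, and put $X=W_NW_1^{-1}$. By (11) and its barred version, $\bar\vartheta X=0$ and $\vartheta X=[{\cal A},X]$, where $\cal A$ is the companion matrix of (11). The matrix $X$ is single valued on $\mathbb C^*\setminus{\cal E}$, so it commutes with the monodromy in the $q$-plane.

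This monodromy contains ${\cal M}_0^N$ and ${\cal M}_1$, where ${\cal M}_0$ and ${\cal M}_1$ are the monodromies of (11) about $p=0$ and $p=1$. For generic masses ${\cal M}_0^N$ has distinct eigenvalues, so $X$ also commutes with ${\cal M}_0$. The Gauss equation (11) is irreducible when no $a_r+b_{r'}$ is an integer. Thus $X$ is a constant scalar for generic masses, and by continuity for all masses. We conclude that

$$
Z_{N,M}(q)=C\,Z_1(q^N),
$$

with $C$ independent of $q$ and holomorphic in the masses.

The shift $a_r\to a_r+s$, $b_r\to b_r-s$, made for both $r$, multiplies both partition functions by $[p]^{-s}$. So $C$ depends only on

$$
x=a_1+b_1,\qquad y=a_2+b_1,\qquad 0<\langle x\rangle,\langle y\rangle<1 .
$$

Fix $x$. Equation (12) and its barred version are the same for both partition functions. Hence

$$
C(y-e)=C(y)=C(y-\bar e)\qquad\text{for }\tfrac12<\langle y\rangle<1 .
$$

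For each flux $n=n(y)$, $C$ is a holomorphic function of $\bar y$ in the strip $-\frac n2<{\rm Re}\,\bar y<1-\frac n2$. The first equality says that these functions agree on overlapping strips, so they form one entire function. The second says that this function has period $1$.

We also have $C^2=\det W_N/\det W_1$. By (13) and (P3), this grows at most polynomially in ${\rm Im}\,\bar y$. A periodic entire function of polynomial growth is constant, so $C$ is independent of $y$. The symmetry $a_1\leftrightarrow a_2$ exchanges $x$ and $y$, so $C$ is independent of $x$ as well.

### 3.4 The normalization

We compute $C$ at a point where the integrand is a product of two Cauchy determinants, as in the free fermion method of [18]. Take

$$
a_1=a_2=(\tfrac14|\tfrac14),\qquad b_1=\bar e-a_1,\qquad b_2=e-a_2 .
$$

Then (3) gives

$$
K_1(w)K_2(w)=\kappa(w)\kappa'(w),\qquad \kappa(w)=\frac1{w+\frac14},\qquad \kappa'(w)=\frac1{w^*-\frac14}.
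$$

The integrand of (4) becomes $\chi\det[\kappa(u_i-v_j)]\det[\kappa'(u_i-v_j)]$. Therefore

$$
Z_{N,M}=\frac1{N!}\sum_{\pi\in S_N}{\rm sgn}\,\pi\int\chi\prod_i\kappa(u_i-v_i)\,\kappa'(u_{\pi(i)}-v_i).
$$

The appendix applies to each term separately. Suppose $\pi$ has a cycle of length $l<N$. Shifting the $u_i$ and $v_i$ of that cycle by one unit of flux multiplies the integrand by $\omega^l\ne1$, so the term vanishes. The remaining $(N-1)!$ terms are equal, and we take $\pi(i)=i+1$.

Put $w_i=u_i-v_i$ and $w'_i=u_{i+1}-v_i$. These obey the single constraint $\sum w_i=\sum w'_i$. Since $v_{i+1}-v_i=w'_i-w_{i+1}$,

$$
\chi=\prod_{i=1}^N[q\omega^{i-1}]^{w_i}[\omega^{-i}]^{w'_i}.
$$

Write $\hat f(\xi)=\int Dw\,[\xi]^wf(w)$, and impose the constraint by a Fourier integral:

$$
Z_{N,M}=\frac{(-1)^{N-1}}N\int\frac{d^2\xi}{\pi|\xi|^2}\prod_{i=1}^N\hat\kappa(q\omega^{i-1}\xi)\,\hat\kappa'(\omega^{-i}/\xi). \tag{14}
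$$

The transforms are

$$
\hat\kappa(\xi)=\frac{|\xi|^{-1/2}}{1-1/\xi^*},\qquad \hat\kappa'(\xi)=-\frac{|\xi|^{-1/2}}{1-1/\xi},
$$

as one checks by expanding in geometric series and inverting.

To justify (14), take the cutoff to be a product of cutoffs on the $w_i$ and $w'_i$. This convolves each transform with an approximate identity. Each smoothed transform converges in $L^1$, and uniformly away from its singular point. The $2N$ singular points are distinct because $q^N\neq1$, so the product converges in $L^1$.

Now

$$
\prod_i\hat\kappa(\omega^i\xi)=\hat\kappa(\xi^N),\qquad \prod_i\hat\kappa'(\omega^i\xi)=(-1)^{N-1}\hat\kappa'(\xi^N).
$$

Changing variable to $\zeta=\xi^N$ gives another factor $1/N$. Thus

$$
Z_{N,M}=\frac1{N^2}\int\frac{d^2\zeta}{\pi|\zeta|^2}\,\hat\kappa(q^N\zeta)\,\hat\kappa'(1/\zeta)=\frac1{N^2}Z_1(q^N).
$$

So $C=N^{-2}$, which completes the proof of (1).

### 3.5 The throats

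Set the flavour fluxes to zero. A cluster containing $k$ of the $u_i$ and $l$ of the $v_j$ feels no twisted superpotential when $q^{k-l}\omega^l=1$. Each such $q$ is a candidate singular point. Equation (1) shows that the partition function is singular at exactly $N$ of them. Since $K_1K_2=|w|^{-2}+O(|w|^{-3})$, near these points

$$
Z_{N,M}=-\frac1{N^2}\log|1-q^N|^2+O(1). \tag{15}
$$

All subleading terms also agree with those of a single brane.

The rest of this subsection is a physical interpretation of this result and is not part of the proof.

Separate a $(k,l)$ cluster from the rest by a large distance $\Sigma$. The factors of (4) linking the two clusters scale as $|\Sigma|^{-2(k-l)^2}$. At $q=\omega^j$, with $1\le j\le N$, the splitting

$$
(N,N)\to(j-1,\,j)+(N-j+1,\,N-j)
$$

is flat. Its measure $d^2\Sigma/|\Sigma|^2$ produces the logarithm in (15).

A cluster of ranks $(l-1,l)$ has $2(l-1)$ flavours on its larger node, so Seiberg-like duality [19] replaces that rank by $l-2$. Iterating leaves a single $U(1)$, whose scalar is the position of the cluster. The separation $\Sigma$ is therefore the only light multiplet in the throat.

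This picture gives a check of $C$ at generic masses. For $N=2$ and $q\to1$, one of the $u_i$ runs away, and the coefficient of $-\log|1-q|^2$ is the integral for the remaining $(1,2)$ cluster:

$$
\frac12\int Dw_1Dw_2\,|w_1-w_2|^2\prod_{i=1,2}[-1]^{w_i}K_1(w_i)K_2(w_i)=-\det W_1\big|_{p=-1}=\frac14 .
$$

This agrees with (15).

For a single brane there is no superpotential, so $\mu=a_1+a_2+b_1+b_2$ is free. The measure at large $\Sigma$ is then $|\Sigma|^{2\mu-2}\,d^2\Sigma/|\Sigma|^2$, and the superconformal R-charges correspond to $\mu=0$. In a linear dilaton throat with compact scalar $Y$, the twisted chiral field of dimension $(\frac12,\frac12)$ is $\Sigma=\exp[-(\phi+iY)/Q]$. The dilaton weight on the sphere is $\exp(Q\phi)=|\Sigma|^{-Q^2}$. Comparing the two gives $Q=\sqrt2$ and radius $\sqrt2$ for $Y$, in units $\alpha'=2$. These are the values found in [1,3].

Equation (1) matches the non-abelian theory with this abelian one for all the masses that the superpotential permits. We infer that each of the $N$ singular points carries the same throat.

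## 4 Matrix strings and general flux

We now prove (2). Here $\omega$ has order $m=N/D$. Fix a smooth, compactly supported function $\varphi\ge0$ on $\mathbb C$ that equals $1$ near $0$. Denote the $2N$ variables collectively by $z_\alpha$. Define $Z^{(R)}_{N,M}$ by integrating (4) over all of them, with $\prod_\alpha\varphi(z_\alpha/R)$ inserted. The volume is

$$
V_R=\int Dw\,\varphi(w/R)^{2m},
$$

which grows like $R^2$.

Let $\rho=R^\eta$ with $\eta>0$ small, and put $\varphi_{\alpha\beta}=\varphi((z_\alpha-z_\beta)/\rho)$. Expand $1=\prod_{\alpha<\beta}[\varphi_{\alpha\beta}+(1-\varphi_{\alpha\beta})]$ as a sum over graphs, and group the graphs by their connected components. This gives

$$
1=\sum_{\text{set partitions}}\ \prod_{\text{blocks }G}\Phi_G(z/\rho)\prod_{\substack{\alpha<\beta\text{ in}\\ \text{different blocks}}}(1-\varphi_{\alpha\beta}). \tag{16}
$$

Here $\Phi_G$ is the sum over connected graphs on $G$. Modulo translations it has compact support and equals $1$ near the origin, so it is a cutoff of the kind used in section 2. In each term of (16), the blocks have diameter $O(\rho)$ and are separated by at least a constant times $\rho$. Below, $A$ denotes constants independent of $\eta$.

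Suppose a block of type $(k,l)$ has $q^{k-l}\omega^l\ne1$. Sum by parts along a translation of that block, using (19). Each step gains a factor $1/\rho$. After $j$ steps the term is $O(R^A\rho^{-j})$, with $A$ independent of $j$, so it is negligible. Since $q\notin{\cal E}$, every block in the remaining terms has $k=l$ and $m\,|\,l$.

Consider two such blocks, of types $(k,k)$ and $(k',k')$, at a distance $L$. They are linked by $2kk'$ Vandermonde factors $|z_\alpha-z_\beta|^2$ and by $2kk'$ factors $K_1K_2$. All the distances involved are comparable to $L$. By (18) the product of these factors is bounded, and equals $1+O(\rho/L)$.

A term with $D'$ blocks is therefore $O(\rho^AR^{2D'})$. The largest possible value is $D'=D$, attained when every block has type $(m,m)$.

In the terms with $D'=D$, replace the linking factors and the factors $1-\varphi_{\alpha\beta}$ by $1$. Also evaluate each $\varphi(z_\alpha/R)$ at one chosen point of its block. The total error, including the terms with $D'<D$, is $O(\rho^AR^{2D-1})$. This is $o(R^{2D})$ for small $\eta$.

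The blocks now decouple. Since $\omega$ is a primitive $m$-th root of unity, (P1) and (1) show that each block contributes

$$
V_R\,m!^2\left(\frac{Z_1(q^m)}{m^2}+o(1)\right).
$$

There are $N!^2/(m!^{2D}D!)$ partitions into $D$ blocks of type $(m,m)$. Together with the prefactor $1/N!^2$ in (4), this proves (2).

The right side of (2) is the sphere partition function of $D$ decoupled bound states with their permutations gauged. For $M=0$ it gives $Z^{(R)}_{N,0}\simeq(V_RZ_1(q))^N/N!$. This is the value predicted by the orbifold $(\mathbb R^2\times\text{conifold})^N/S_N$ proposed in [1], here obtained from the full non-abelian theory with its exact dependence on $q$.

## 5 Conclusions

For every $N$ and every coprime flux, the sphere partition function of $N$ D1-branes at the conifold is $N^{-2}$ times that of a single brane at Kähler parameter $q^N$. The throat singularity of one brane therefore appears at exactly $N$ points. In the other flux sectors, including that of the matrix string, the leading volume term is that of a symmetric product.

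What we have proved are the identities (1) and (2) for a protected quantity. They are strong evidence for the corresponding infra-red equivalences, but they do not establish equality of the full non-compact conformal field theories, for which one also needs the asymptotic metric [20]. They also leave open the question raised in [1] about the coefficient of the twist operator.

## Appendix: Convergence and contour shifts

Call a continuous function $f$ on $\mathbb S$ a *symbol* if there is a real $d$ such that, for every $s\in\mathbb S$ and $j\ge0$,

$$
|\nabla_s^{\,j}f(w)|\le C_{s,j}(1+|w|)^{d-j},\qquad \nabla_sf(w)=f(w+s)-f(w). \tag{17}
$$

Polynomials in $w,\bar w$ are symbols, and so are $\kappa$ and $\kappa'$. For $\langle a\rangle,\langle b\rangle>0$, equation (3) gives

$$
(-1)^{n(w)+n(b)}K(w)=\frac{\Gamma(a+w)\,\Gamma(\bar b+w^*)}{\Gamma(1-b+w)\,\Gamma(1-\bar a+w^*)} .
$$

When ${\rm Re}\,w$ is bounded below, Stirling's formula expands this as $w^{a+b-1}(w^*)^{\bar a+\bar b-1}$ times an asymptotic series in $1/w$ and $1/w^*$. When ${\rm Re}\,w$ is bounded above, use the symmetry $w\to-w$, $a\leftrightarrow b$. Hence $(-1)^{n(w)}K(w)$ is a symbol, locally uniformly in the parameters, and so is $K_1K_2$. Under (5),

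$$
K_1(w)K_2(w)=(-1)^{n(b_1+b_2)}\,|w|^{-2}\big(1+O(1/|w|)\big). \tag{18}
$$

Let $F$ be a finite sum of products of symbols in the differences $z_\alpha-z_\beta$. Assume $\gcd(M,N)=1$ and $q\notin{\cal E}$. Let $\psi$ be a smooth function on $\mathbb C^{2N}/\mathbb C$ whose support is compact and avoids the origin. We claim that

$$
\int\chi\,F\,\psi(z/R)=O(R^{-j})\qquad\text{for every }j .
$$

At each point of the support the $z_\alpha$ are not all equal. By a partition of unity we may therefore assume that some nonempty proper subset $G$ of the variables is separated from the others by at least a constant times $R$.

Let $G$ have type $(k,l)$. Translating it by $s\in\mathbb S$ multiplies $\chi$ by $\beta=[q^{k-l}\omega^l]^s$. We have $q^{k-l}\omega^l\ne1$: for $k\ne l$ because $q\notin{\cal E}$, and for $k=l$ because $0<l<N$. So we can choose $s$ with $\beta\ne1$. If $\nabla$ is the difference operator for this translation, then for compactly supported $f$

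$$
\int\chi f=(\beta^{-1}-1)^{-j}\int\chi\,\nabla^jf . \tag{19}
$$

Take $f=F\psi(z/R)$. The only factors that change under the translation are the cutoff and the symbols linking $G$ to its complement, whose arguments are of order $R$. Each $\nabla$ therefore gains a factor $1/R$. The other factors and the volume are bounded by a fixed power of $R$. This proves the claim. The bound is uniform for bounded families of $\psi$ with a common support, and locally uniform in $q$ and the masses.

Apply the claim to the difference of a cutoff at two comparable scales, and sum over dyadic scales. This shows that the limit exists. Applying it to the difference of two cutoffs shows that the limit is independent of the cutoff. Applying it to the difference of a cutoff and its translate shows invariance under translations in $\mathbb S^{2N}$. Derivatives in $q$ and $q^*$ insert polynomials, so locally uniform convergence gives (P1), together with holomorphy in the masses.

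Next displace each variable by a complex constant $(c_\alpha|c_\alpha)$. The allowed displacements form a convex tube. On it the integral is holomorphic in the $c_\alpha$ and invariant under their imaginary translations, so it is constant. Every pair is the sum of an element of $\mathbb S$ and a real displacement. This proves (P2).

Finally, the bound on the integral involves only finitely many of the constants in (17). Translating the argument of a symbol by $i\tau$ multiplies $C_{s,j}$ by at most $(1+|\tau|)^{|d-j|}$. This proves (P3).
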